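\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}{Claim}

\begin{document}
\title{Degree sums and larger tiles in the directed\\ Corr\'adi--Hajnal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Czygrinow, Kierstead and Molla proved that a directed graph on $3k$ vertices with minimum total degree at least $4k-1$ can be partitioned into any prescribed combination of $k$ cyclic and transitive triangles, provided that one of them is transitive. We show that it is enough for the total degrees of $x$ and $y$ to sum to at least $8k-3$ whenever the edge $\overrightarrow{xy}$ is missing. This bound is best possible.

We also extend their theorem to tiles on four vertices. Every directed graph on $4k$ vertices with minimum total degree at least $6k-1$ can be partitioned into $4$-sets, each containing every tournament on four vertices. This was known for sufficiently large $k$. Both results hold for all $k$, and both follow from sharp theorems on multigraphs.
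\end{abstract}

\section{Introduction}

A \emph{tiling} of a graph, multigraph or directed graph is a family of vertex-disjoint subgraphs, its \emph{tiles}. A \emph{factor} is a tiling that covers every vertex. For a graph $G$, write $\delta(G)$ for the minimum degree and $\sigma_2(G)$ for the least degree sum of two nonadjacent vertices. By a 1963 theorem of Corr\'adi and Hajnal \cite{CH}, a graph $G$ on $3k$ vertices with $\delta(G)\ge 2k$ has a triangle factor. Enomoto \cite{E} and Wang \cite{W1} found the Ore-type form of this statement.

\begin{thm}\label{thm:E}
Every graph $G$ on $3k$ vertices with $\sigma_2(G)\ge 4k-1$ has a triangle factor.
\end{thm}

We consider directed graphs with no loops and at most one edge in each direction between two vertices. The \emph{total degree} $\deg_t(v)$ counts all edges at $v$. Forgetting the directions gives a \emph{standard multigraph}: a loopless multigraph $M$ in which every pair has multiplicity $\mu(x,y)\le2$. Pairs of multiplicity $1$ are \emph{light}, and pairs of multiplicity $2$ are \emph{heavy}. Degrees $d_M(v)$ are counted with multiplicity.

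A \emph{$j$-triangle} has three pairwise adjacent vertices and $j$ edges. If $M$ comes from a directed graph, then every $4$-triangle carries a transitive triangle, and every $5$-triangle carries both a transitive and a cyclic triangle. The main result of Czygrinow, Kierstead and Molla \cite{CKM} is the following.

\begin{thm}\label{thm:CKM}
If $M$ is a standard multigraph on $n\ge3$ vertices and $\delta(M)\ge\frac{4n-3}{3}$, then $M$ has a tiling by one $4$-triangle and $\lfloor n/3\rfloor-1$ $5$-triangles.
\end{thm}

We prove a common strengthening of these two theorems. Set
\[
\sigma_2(M):=\min\{d_M(x)+d_M(y): x\ne y,\ \mu(x,y)\le1\},
\]
with $\sigma_2(M):=\infty$ if all pairs are heavy.

\begin{thm}\label{thm:main}
If $M$ is a standard multigraph on $n\ge3$ vertices and
\[
\sigma_2(M)\ge 4\left\lceil\frac{2n-1}{3}\right\rceil-3,
\]
then $M$ has a tiling by one $4$-triangle and $\lfloor n/3\rfloor-1$ $5$-triangles.
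\end{thm}

For $n=3k$, $3k+1$, $3k+2$ the bound is $8k-3$, $8k+1$, $8k+1$, respectively. The hypothesis of Theorem~\ref{thm:CKM} gives $\sigma_2(M)\ge 8k-2$, $8k+2$, $8k+4$, so that theorem follows. Theorem~\ref{thm:E} follows by doubling every edge of $G$. Our bound is tight for every $n$.

\begin{example}
For $n=3k$, take an independent set of size $k+1$ and make all other pairs heavy. Then $\sigma_2(M)=8k-4$ and there is no triangle factor. For $n=3k+j$ with $j\in\{1,2\}$, take disjoint independent sets of sizes $k+j$ and $k+1$, and make all other pairs heavy. Then $\sigma_2(M)=8k$, and $k$ disjoint triangles would miss at least $j+1$ vertices, which is impossible.
\end{example}

It was conjectured in \cite{CKM} that, when $3\mid n$, the $4$-triangle in Theorem~\ref{thm:CKM} can be avoided if the heavy pairs form a connected graph. In Theorem~\ref{thm:main} it is needed even when this graph is highly connected.

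\begin{example}
Let $n=3k$. Take two disjoint independent $k$-sets and a further vertex $v$. Join $v$ to these $2k$ vertices by light edges, and make all other pairs heavy. Then $\sigma_2(M)=8k-3$, and the heavy pairs form a $(k-1)$-connected graph. Every tile of a triangle factor meets both $k$-sets, so the tile containing $v$ has two light edges.
\end{example}

For directed graphs, Theorem~\ref{thm:main} has the following immediate consequence.

\begin{cor}\label{cor:dir}
Let $\overrightarrow G$ be a directed graph on $3k$ vertices in which $\deg_t(x)+\deg_t(y)\ge8k-3$ for all distinct $x,y$ with $\overrightarrow{xy}\notin E(\overrightarrow G)$. If $c\ge0$, $t\ge1$ and $c+t=k$, then $\overrightarrow G$ has a factor consisting of $c$ cyclic and $t$ transitive triangles.
\end{cor}

The closest earlier result is due to Chang, DeBiasio, Kierstead, Wei and Yan \cite{CDKWY}. Their Ore-type theorem for transitive tournament factors contains the case $c=0$. Molla and Treglown \cite{MT} gave a condition on $\deg^+(x)+\deg^-(y)$ for a transitive triangle factor, and Li and Zhang \cite{LZ} gave a degree sequence condition. These results do not provide cyclic triangles.

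Wang \cite{W2} proved that total degree $\frac{3n-3}{2}$ forces a factor of cyclic triangles when $3\mid n$, and this was extended to $5$-triangles in \cite{CKM}. We obtain the degree sum version as well.

\begin{cor}\label{cor:wang}
Every standard multigraph $M$ on $n=3k$ vertices with $\sigma_2(M)\ge3n-3$ has a $5$-triangle factor.
\end{cor}

Our second theorem concerns larger tiles. Czygrinow, DeBiasio, Kierstead and Molla \cite{CDKM} showed that a directed graph on $rk$ vertices with minimum total degree at least $2(r-1)k-1$ has a factor of transitive tournaments on $r$ vertices. For $r\ge4$ and \emph{sufficiently large} $k$, Czygrinow, DeBiasio, Molla and Treglown \cite{CDMT} proved a multigraph conjecture from \cite{CDKM}. It implies that each tile can be chosen to contain every tournament on $r$ vertices. Treglown \cite{T} had earlier treated arbitrary tournaments under a semidegree condition, also for large $k$. We settle the case $r=4$ for all $k$, with tiles that are as dense as possible.

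\begin{thm}\label{thm:four}
Every standard multigraph $M$ on $4k$ vertices with $\delta(M)\ge6k-1$ has a factor in which each tile has four pairwise adjacent vertices and at least ten edges.
\end{thm}

\begin{cor}\label{cor:four}
Every directed graph on $4k$ vertices with minimum total degree at least $6k-1$ can be partitioned into $4$-sets, each containing every tournament on four vertices.
\end{cor}

The tiles used in \cite{CDMT} for $r=4$ may have only nine edges. Neither number in Theorem~\ref{thm:four} can be improved.

\begin{example}
An independent set of size $k+1$, with all other pairs heavy, gives $\delta(M)=6k-2$ and no $K_4$-factor. If instead the vertices form two sets of size $2k$, with light pairs inside the sets and heavy pairs between them, then $\delta(M)=6k-1$ and no four vertices span more than ten edges.
\end{example}

We do not obtain a degree sum version of Theorem~\ref{thm:four}, nor a result for all $k$ when $r\ge5$.

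After fixing notation, we prove an exchange rule and a tiling theorem for multigraphs without dense cuts in Section~2. Section~3 contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:wang}, and Section~4 those of Theorem~\ref{thm:four} and Corollary~\ref{cor:four}.

\subsection{Additional notation}

All proofs take place in the \emph{complement} $N$ of $M$. This is the standard multigraph on $V:=V(M)$ in which the pair $xy$ has multiplicity $\|xy\|:=2-\mu(x,y)$. From now on the words edge, neighbor, adjacent and independent refer to $N$, as does the degree $d(v)=2(n-1)-d_M(v)$. A pair with $\|xy\|=2$ is a \emph{double edge}.

Let $\|U\|$ be the number of edges inside $U$, and let $\|v,U\|$ be the number of edges from $v$ to $U$. For disjoint sets put $\|U,W\|:=\sum_{u\in U}\|u,W\|$. We write $xyz$ for $\{x,y,z\}$, and $U+v$ and $U-v$ for the addition and removal of a vertex.

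A set is \emph{good} if it spans at most one edge. It is \emph{fair} if it spans at most two edges and no double edge. Thus good triples carry $5$-triangles of $M$, fair triples carry $4$-triangles, and fair $4$-sets are the tiles of Theorem~\ref{thm:four}. We often use the following observations about a pair $P$ and a vertex $t\notin P$. If $\|P\|\le1$ and $\|t,P\|\le1$, then $P+t$ is fair. If $P$ is independent, then $P+t$ is fair unless $t$ has a double edge to $P$.

\section{Warm-up}

For a good triple $T$ and a vertex $u\notin T$, let
\[
R(u,T):=\{t\in T: T-t+u\text{ is good}\}
\]
be the set of vertices that $u$ can replace.

\begin{prop}\label{prop:R}
Let $T$ be a good triple and $u\notin T$. Then $|R(u,T)|\ge3-\|u,T\|$. More precisely:
\begin{enumerate}
\item[(a)] If $\|u,T\|\le1$ and $R(u,T)\ne T$, then $T$ can be labeled $t_1t_2t_3$ so that $\|ut_1\|=\|t_1t_2\|=1$ and $R(u,T)=\{t_1,t_2\}$.
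\item[(b)] If $\|u,T\|=2$, then $R(u,T)$ is a nonempty set of neighbors of $u$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\|u,T\|=0$ then $R(u,T)=T$. If the only edge from $u$ to $T$ is $ut_1$, then $t\notin R(u,T)$ exactly when $T-t$ is an edge containing $t_1$. This gives (a).

Now let $\|u,T\|=2$. Then $u$ cannot replace a nonneighbor. If $ut_1$ is a double edge, then $u$ can replace $t_1$. Otherwise $u$ has two neighbors $t_1,t_2$. The third vertex $t_3$ is nonadjacent to one of them, say $t_2$, and then $ut_2t_3$ is good.
\end{proof}

The next theorem is used in Section~4 and needs no degree assumption. Its proof moves vertices along paths of classes, as in Kierstead and Kostochka \cite{KK}. We add a lexicographic choice to handle moves that are blocked by a single edge. Call a set $U$ \emph{thin} if $\|u,U\|\le1$ for all $u\in U$.

\begin{thm}\label{thm:cut}
Let $N$ be a standard multigraph on $rk$ vertices. If $\|A,B\|\le\frac2r|A||B|$ for every partition $\{A,B\}$ of $V$, then $V$ can be partitioned into thin $r$-sets.
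\end{thm}

\begin{proof}
Consider families of $k$ disjoint, possibly empty, thin sets of size at most $r$. Call such a family \emph{maximum} if it covers as many vertices as possible, and suppose that maximum families do not cover $V$.

A \emph{chain} is a sequence $V_1,\dots,V_a$ of distinct members of a maximum family such that $|V_1|<r$ and each $V_i$ with $i>1$ contains a \emph{witness}: a vertex with at most one edge to some $V_j$, $j<i$. Choose a maximum family $\mathcal F$ and a chain in it so that
\[
(\|V_1\|,\dots,\|V_a\|,\infty)
\]
is lexicographically least. We prove the following by induction on $i$.
\begin{quote}
$(*)$ In every maximum family containing $V_1,\dots,V_i$, each uncovered vertex has at least two edges to $V_i$.
\end{quote}
Suppose that $u$ is uncovered in such a family and $\|u,V_i\|\le1$.

If $V_i+u$ is thin, then $|V_i|=r$ because the family is maximum. So $i>1$, and $V_i$ has a witness $v$. Replacing $V_i$ by $V_i+u-v$ leaves $v$ uncovered, contrary to the induction hypothesis.

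Otherwise $u$ has a unique neighbor $v\in V_i$, and $v$ has a neighbor in $V_i$. Then $V_i':=V_i+u-v$ is thin and $\|V_i'\|<\|V_i\|$. Replacing $V_i$ by $V_i'$ leaves $v$ uncovered, so $v$ is not a witness, by induction. Hence $V_1,\dots,V_{i-1},V_i'$ is a chain with a smaller sequence. This contradiction proves $(*)$.

Let $A:=V_1\cup\dots\cup V_a$ and $B:=V\smallsetminus A\ne\emptyset$. Every vertex of $B$ has at least two edges to each $V_i$. For vertices not covered by $\mathcal F$ this is $(*)$, and for the others it holds because the chain cannot be extended. As $|A|<ar$, we get $\|A,B\|\ge2a|B|>\frac2r|A||B|$, a contradiction.
\end{proof}

\section{Main Theorem}

The plan of the proof, including the weighted degree count in Claim~\ref{cl:4}, comes from \cite{CKM}, which in turn builds on Enomoto \cite{E}. Under our hypothesis that count no longer gives a contradiction. Instead it determines certain degree sums exactly, and we finish with a parity argument.

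\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k:=\lfloor n/3\rfloor$. Adjacent vertices of $N$ have degree sum at most $4(n-1)-\sigma_2(M)$.

\medskip\noindent\emph{Case 0}: $n=3k$. Then
\begin{equation}\label{eq:ore}
d(u)+d(v)\le4k-1\quad\text{for all adjacent }u,v.
\end{equation}
A \emph{solution} is a partition of $V$ into fair triples, all but at most one of them good. Suppose that $N$ satisfies \eqref{eq:ore}, has no solution, and has as few edges as possible. A \emph{packing} is a set of $k-1$ disjoint good triples, and its \emph{remainder} is the uncovered triple. No remainder is fair.

\begin{claim}\label{cl:1}
There is a packing.
\end{claim}

\begin{proof}
Suppose not. Deleting an edge preserves \eqref{eq:ore}, so it produces a multigraph with a solution. When the edge is restored, exactly two triples of this solution are not good. Each spans exactly two edges, and so contains an independent pair.

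We may therefore choose a set $\mathcal T$ of $k-2$ disjoint good triples whose uncovered set is $U=P_1\cup P_2\cup\{z_1,z_2\}$, where $P_1,P_2$ are disjoint independent pairs. Do so with $\sum_{T\in\mathcal T}\|T\|$ minimum.

The set $U$ contains no good triple. So every vertex of $U$ has at least two edges to each independent pair in $U$ that avoids it. In particular, every vertex of $U$ has a neighbor in $U$, and $\|U\|\ge8+4=12$.

By \eqref{eq:ore}, vertices of degree at least $2k$ are pairwise nonadjacent, so $U$ has at most two of them. If there are two, then all four other vertices send edges to this pair. In any case these vertices can be matched to distinct neighbors in $U$, and \eqref{eq:ore} gives $\sum_{u\in U}d(u)<12k$. Thus $\|U,V\smallsetminus U\|<12(k-2)$, and some $T\in\mathcal T$ has $\|U,T\|\le11$.

Set $Q_i:=\{t\in T:\|t,P_i\|\le1\}$, so that $\|P_i,T\|\ge6-2|Q_i|$. The set $U\cup T$ does not contain two disjoint good triples. Hence $Q_i\cap R(z_j,T)=\emptyset$ for all $i,j$, and there are no distinct vertices $t\in Q_1$ and $t'\in Q_2$.

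Suppose that one of $Q_1,Q_2$ is empty and the other has size $q$. Then $\|z_j,T\|\ge q$ for both $j$, by Proposition~\ref{prop:R}. This gives $\|U,T\|\ge6+(6-2q)+2q=12$, a contradiction.

So $Q_1=Q_2=\{t\}$ for some $t$. Then $\|P_1\cup P_2,T\|\ge8$, and $\|z_j,T\|\le1$ for some $j$. Since $t\notin R(z_j,T)$, Proposition~\ref{prop:R}(a) gives a labeling with $\|z_jt_1\|=\|t_1t_2\|=1$. Now $T-t_1+z_j$ is independent, and using it in place of $T$ contradicts the choice of $\mathcal T$.
\end{proof}

\begin{claim}\label{cl:2}
Some packing has a remainder with exactly two edges.
\end{claim}

\begin{proof}
Choose a packing $\mathcal T$ whose remainder $L$ has as few edges as possible, and suppose that $\|L\|\ge3$. By this choice,
\begin{equation}\label{eq:min}
\|t,L-u\|\ge\|u,L\|\quad\text{whenever }u\in L,\ T\in\mathcal T\text{ and }t\in R(u,T).
\end{equation}

First suppose that the vertices of $L$ are pairwise adjacent. By \eqref{eq:ore} their degrees sum to less than $6k$, so some $T\in\mathcal T$ has $\|L,T\|\le5$. Choose $u\in L$ with $\|u,T\|$ minimum; then $\|u,T\|\le1$. By \eqref{eq:min}, $R(u,T)\ne T$. Label $T$ as in Proposition~\ref{prop:R}(a). Then \eqref{eq:min} forces
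\[
\|t_1,L-u\|=\|t_2,L-u\|=2\quad\text{and}\quad\|t_3,L\|=0.
\]
Both vertices of $L-u$ have a neighbor in $T$, by the choice of $u$. So one of them, $u'$, satisfies $\|u't_1\|\le1\le\|u't_2\|$. Then $t_2\in R(u',T)$ and $\|t_2,L-u'\|\le1$, contrary to \eqref{eq:min}.

Hence $L=xyz$ with $\|xz\|=0$, $\|xy\|=2$ and $\|yz\|\ge1$. We have $2d(y)+d(x)+d(z)\le8k-2$, and the edges inside $L$ contribute at least $9$ to this sum. So some $T\in\mathcal T$ satisfies $2Y+X+Z\le7$, where $X,Y,Z$ are the numbers of edges from $x,y,z$ to $T$. By \eqref{eq:min} and Proposition~\ref{prop:R},
\[
X+Z\ge3|R(y,T)|\ge9-3Y\quad\text{and}\quad Y+Z\ge2|R(x,T)|\ge6-2X.
\]
The first inequality excludes $Y\le1$, and the second excludes $Y=3$. So $Y=2$, and $R(y,T)=\{t_1\}$ for a neighbor $t_1$ of $y$. Moreover, $x$ and $z$ together send exactly three edges to $T$, all to $t_1$.

Let $u\in\{x,z\}$ be the vertex that sends one edge. By \eqref{eq:min}, every vertex of $R(u,T)-t_1$ is adjacent to $y$. So $R(u,T)\ne T$. In the labeling of Proposition~\ref{prop:R}(a) we now have $\|t_1t_2\|=\|yt_1\|=\|yt_2\|=1$. But then $t_2\in R(y,T)$, a contradiction.
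\end{proof}

A remainder with two edges is not fair, so it consists of a double edge $xz$ and a vertex $y$ adjacent to neither $x$ nor $z$. We call such a packing \emph{special} and denote it by $(\mathcal T;xz;y)$. Since there is no solution, every $T\in\mathcal T$ satisfies
\begin{equation}\label{eq:swap}
t\in R(x,T)\ \Longrightarrow\ \|yt\|=2\text{ or }\|zt\|=2,
\end{equation}
and the same holds with $x$ and $z$ interchanged. Call $A\in\mathcal T$ \emph{low} if $\|\{x,z\},A\|\le3$. Every special packing has a low triple, because $d(x)+d(z)-4<4(k-1)$.

\begin{claim}\label{cl:3}
If $A$ is a low triple of a special packing $(\mathcal T;xz;y)$, then $\|y,A\|=6$.
\end{claim}

\begin{proof}
We may assume that $\|x,A\|\le1$. Suppose that $\|yt\|\le1$ for some $t\in A$. We show that $A-t+z$ and $txy$ are fair and that one of them is good, which gives a solution.

If $t\in R(x,A)$, then $\|zt\|=2$ by \eqref{eq:swap}. Thus $\|xt\|+\|z,A-t\|\le1$, and the assertion follows.

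Otherwise $x$ has exactly one edge to $A$, and it goes to $A-t$. So $txy$ is good and $A-t+x$ is fair. The latter implies that $tyz$ is not good, so $\|zt\|\ge1$. As $\|z,A\|\le2$, the triple $A-t+z$ is fair.
\end{proof}

\begin{claim}\label{cl:4}
Let $A$ be a low triple of a special packing $(\mathcal T;xz;y)$. Then every $a\in A$ satisfies
\[
\|a,A+x+z\|=0\quad\text{and}\quad d(a)+d(y)=4k-1.
\]
\end{claim}

\begin{proof}
Call $a\in A$ \emph{suitable} if, after possibly interchanging $x$ and $z$,
\begin{enumerate}
\item[(S1)] $A-a+x$ is good and $A-a+z$ is fair; and
\item[(S2)] if $a$ is adjacent to both $x$ and $z$, then $\|ax\|=1$ and $A-a+z$ is good.
\end{enumerate}

A suitable vertex exists. If $x$ or $z$ has a double edge to $A$, let $a$ be its end in $A$. Then $\|\{x,z\},A-a\|\le1$. Name $x$ and $z$ so that $\|x,A-a\|=0$ and, if both namings allow this, so that $\|ax\|\le\|az\|$. If there is no such double edge, choose $a$ so that $A-a$ is independent, and name $x$ and $z$ so that $\|x,A-a\|\le1$. In both cases (S1) and (S2) follow from $\|\{x,z\},A\|\le3$. Note also that if $\|\{x,z\},A\|\le1$, then every vertex of $A$ is suitable.

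Fix a suitable $a$ and a triple $B\in\mathcal T\smallsetminus\{A\}$. For $t\in B$, let $\alpha_t,X_t,Y_t,Z_t$ be the numbers of edges from $a,x,y,z$ to $t$, and let $\alpha,X,Y,Z$ be their sums over $B$. We prove that
\begin{equation}\label{eq:12}
2\alpha+2Y+X+Z\ge12.
\end{equation}
Suppose not. Then $Y\le5$, so $X+Z\ge4$ by Claim~\ref{cl:3}. Hence $\alpha+Y\le3$. Neither of the partitions
\[
\{A-a+x,\ B-t+a,\ tyz\}\quad\text{and}\quad\{A-a+z,\ B-t+a,\ txy\}
\]
completes a solution. By (S1), this gives:
\begin{enumerate}
\item[(i)] if $t\in R(a,B)$, then either $Y_t=2$, or both $Z_t=2$ and $X_t+Y_t\ge2$;
\item[(ii)] if $B-t+a$ is fair, then $Y_t+Z_t\ge2$.
\end{enumerate}
By (i), each $t\in R(a,B)$ has $2Y_t+X_t+Z_t\ge4$. So $R(a,B)\ne B$, and $\alpha\ge1$. If $\alpha=1$, then $|R(a,B)|=2$ and (ii) applies to the third vertex. The left side of \eqref{eq:12} is then at least $2+8+2$. Therefore
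\[
(\alpha,Y)\in\{(2,0),(2,1),(3,0)\}.
\]

Suppose that $\|az\|=0$. Replacing $A$ by $A-a+x$ gives a special packing with double edge $ay$ and third vertex $z$, in which $B$ is low. So $Z=6$ by Claim~\ref{cl:3}. The failure of \eqref{eq:12} forces $\alpha=2$, $Y=0$ and $X\le1$. This contradicts (i), since $R(a,B)\ne\emptyset$.

Thus $\|az\|\ge1$. By (S2), either $\|ax\|=0$, or $\|ax\|=1$ and $A-a+z$ is good. In both cases the partition $\{A-a+z,\ B-t+y,\ tax\}$ shows:
\begin{enumerate}
\item[(iii)] if $t\in R(y,B)$, then $\alpha_t+X_t\ge2$.
\end{enumerate}
Write $B=t_1t_2t_3$, and abbreviate $X_{t_i}$ to $X_i$, and so on. Whatever the labeling, $R(y,B)$ contains at least $2-Y$ of the vertices $t_2,t_3$.

\smallskip
\emph{Suppose that $a$ has a double edge to $B$}, say to $t_1$. Then $Z_1=2$, by (i) if $\alpha=2$ and by (ii) if $\alpha=3$. If $Z=2$, then $t_1\in R(z,B)$, and so $X_1=2$ by \eqref{eq:swap}. Thus $Z\ge3$ or $X_1=2$.
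\begin{itemize}
\item If $\alpha=3$, then $X_1+Z\ge3$, and (iii) gives $X_2+X_3\ge3$.
\item If $\alpha=2$, then $X_1\ge1$ by (i), so $X_1+Z\ge4$. Also (iii) gives $X_2+X_3\ge4-2Y$.
\end{itemize}

\emph{Suppose that $a$ has no double edge to $B$.}
\begin{itemize}
\item If $\alpha=3$, then $X\ge3$ by (iii). At least two pairs in $B$ are independent, so $Z\ge4$ by (ii).
\item If $\alpha=2$, let $t_1,t_2$ be the neighbors of $a$, where $t_1\in R(a,B)$. By (i) and (ii), $X_1+Z_1+Z_2\ge6-Y$. By (iii), $X_2+X_3\ge2-Y$.
\end{itemize}
In all four cases \eqref{eq:12} holds after all. This proves \eqref{eq:12}.

Now sum \eqref{eq:12} over all $B$ and add the edges inside $A\cup\{x,y,z\}$. Since $ay$ and $xz$ are edges, \eqref{eq:ore} gives
\begin{align*}
12k-3&\ge2\bigl(d(a)+d(y)\bigr)+d(x)+d(z)\\
&\ge12(k-2)+20+2\|a,A+x+z\|+\|\{x,z\},A\|.
\end{align*}
Hence $\|a,A+x+z\|=0$ and $\|\{x,z\},A\|\le1$. Moreover,
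\[
2\bigl(d(a)+d(y)\bigr)\ge(12k-4)-(4k-1)=8k-3,
\]
so $d(a)+d(y)=4k-1$. Finally, $\|\{x,z\},A\|\le1$ makes every vertex of $A$ suitable, so these conclusions hold for all $a\in A$.
\end{proof}

\begin{claim}\label{cl:5}
In every special packing $(\mathcal T;xz;y)$ we have $d(x)=d(z)$.
\end{claim}

\begin{proof}
Let $A$ be a low triple and $a\in A$. By Claims~\ref{cl:3} and~\ref{cl:4}, replacing $A$ by $A-a+x$ or by $A-a+z$ gives special packings $(\mathcal T_1;ay;z)$ and $(\mathcal T_2;ay;x)$. Let $A'$ be a low triple of the first. Since $\|y,A-a\|=4$, we have $A'\in\mathcal T\smallsetminus\{A\}$. So $A'$ is also a low triple of the second. For $a'\in A'$, Claim~\ref{cl:4} yields $d(a')+d(z)=4k-1=d(a')+d(x)$.
\end{proof}

By Claim~\ref{cl:2} there is a special packing $(\mathcal T;xz;y)$. Take $a$ and $\mathcal T_1$ as in the last proof. Claim~\ref{cl:5}, applied to $(\mathcal T_1;ay;z)$, gives $d(a)=d(y)$. But $d(a)+d(y)=4k-1$ is odd, by Claim~\ref{cl:4}. This contradiction completes Case~0.

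\medskip\noindent\emph{Case 1}: $n=3k+1$. Adjacent vertices have degree sum at most $12k-(8k+1)=4k-1$. Delete any vertex and apply Case~0.

\medskip\noindent\emph{Case 2}: $n=3k+2$. Adjacent vertices have degree sum at most $4(k+1)-1$. Add an isolated vertex to $N$, apply Case~0 with $k+1$, and discard the triple containing the new vertex.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wang}]
Adjacent vertices of $N$ have degree sum at most $3k-1$. Suppose that $V$ has no partition into good triples. By Theorem~\ref{thm:main}, there is a packing $\mathcal T$ whose remainder induces a path with center $y$ and ends $x,z$. For $T\in\mathcal T$, every vertex of $R(y,T)$ has at least two edges to $\{x,z\}$. So $2\|y,T\|+\|\{x,z\},T\|\ge6$ by Proposition~\ref{prop:R}. Therefore
\[
6k-2\ge2d(y)+d(x)+d(z)\ge6+6(k-1),
\]
which is false.
\end{proof}

\section{Tiles on four vertices}

We split $N$ along a bipartition that maximizes a potential, remove one tile if necessary, and apply induction to both sides. The idea of beginning with such a bipartition is taken from a recent proof of the Hajnal--Szemer\'edi theorem \cite{S}, and goes back to Lov\'asz and to Catlin \cite{C}.

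Throughout this section $|V|=4k$ and $N$ has maximum degree at most $2k-1$, which is equivalent to $\delta(M)\ge6k-1$. Two propositions will supply the tile that meets both sides.

\begin{prop}\label{prop:three}
Let $\{A,B\}$ be a partition of $V$, and suppose that $v$ has a nonneighbor in each of $A-v$ and $B-v$. Then $v$ has nonneighbors $x\in A-v$ and $y\in B-v$ with $\|xy\|\le1$.
\end{prop}

\begin{proof}
The vertex $v$ has at least $2k$ nonneighbors in $V-v$, so one side contains at least $k$ of them. Any nonneighbor on the other side lies in at most $k-1$ double edges.
\end{proof}

\begin{prop}\label{prop:four}
Let $P$ be a pair and let $\{A',B'\}$ be a partition of $V\smallsetminus P$. Suppose that each of $A'$ and $B'$ contains a vertex $u$ for which $P+u$ is good. Then $P+x+y$ is fair for some $x\in A'$ and $y\in B'$.
\end{prop}

\begin{proof}
We have
\[
\sum_{u\notin P}(2-\|u,P\|)\ge2(4k-2)-\bigl(2(2k-1)-2\|P\|\bigr)=2(2k-1+\|P\|).
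\]
By symmetry, assume that $B'$ contributes at least $2k-1+\|P\|$ to this sum. Choose $x\in A'$ so that $P+x$ is good. As $\|x,B'\|\le2k-1-\|x,P\|$, we get
\[
\sum_{y\in B'}(2-\|y,P+x\|)\ge\|P+x\|\ge0.
\]
If some $y\in B'$ has $\|y,P+x\|\le1$, we are done. Otherwise equality holds throughout. So $P+x$ is independent, every $y\in B'$ has exactly two edges to it, and $\|x,B'\|=2k-1$. This number is odd, so $\|xy\|=1$ for some $y\in B'$. Then $P+x+y$ is fair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
We show by induction on $k$ that $V$ can be partitioned into fair $4$-sets. The case $k=0$ is trivial. For a partition $\{A,B\}$ of $V$, set
\[
\Psi(A,B):=2\|A,B\|-|A||B|.
\]
Thin $4$-sets are fair, so by Theorem~\ref{thm:cut} we may assume that the maximum of $\Psi$ is positive. In particular, both sides of every maximizer are nonempty.

Choose a maximizer $\{A,B\}$, with both sizes divisible by $4$ if possible. If its sides have odd sizes, choose it among the maximizers of this kind so that the side of size $3\pmod4$ is as small as possible.

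Let $S\in\{A,B\}$ and write $|S|=4s+r$ with $0\le r\le3$. Moving an independent set $I\subseteq S$ of size $j$ to the other side changes $\Psi$ by
\begin{equation}\label{eq:move}
2\sum_{v\in I}\bigl(2\|v,S\|-d(v)\bigr)-j\bigl(2|S|-4k-j\bigr)\ \ge\ 4\sum_{v\in I}\|v,S\|-j\bigl(2|S|-2-j\bigr).
\end{equation}
Taking $j=1$ gives $4\|v,S\|\le2|S|-3$ for all $v\in S$. Thus
\begin{equation}\label{eq:inner}
\|v,S\|\le2s-1\ \text{ if }r\le1,\qquad\text{and}\qquad\|v,S\|\le2s\ \text{ if }r\ge2.
\end{equation}
If both sizes are divisible by $4$, we apply induction to each side and are done.

Otherwise write $|A|=4a+p$ and $|B|=4b+4-p$, where $p\in\{1,2\}$ and $a+b=k-1$. Call $v\in S$ \emph{tight} if $\|v,S\|=2s$. A tight vertex of $A$ has at most $2b+1$ edges to $B$, and a tight vertex of $B$ has at most $2a+1$ edges to $A$. If $I$ consists of tight vertices, then the right side of \eqref{eq:move} equals $j(j+2-2r)$.

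It suffices to find a fair $4$-set $C$ with $|C\cap A|=p$ that contains a maximal independent set of tight vertices from each side. Indeed, every tight vertex outside $C$ then has a neighbor in $C$ on its own side. By \eqref{eq:inner}, all degrees in $N[A\smallsetminus C]$ are at most $2a-1$, and all degrees in $N[B\smallsetminus C]$ are at most $2b-1$. So induction applies to both.

\medskip\noindent\emph{Case 1}: $p=1$. By \eqref{eq:inner}, $a\ge1$ and $A$ has no tight vertex. Let $Y$ be a maximal independent set of tight vertices of $B$. Moving four vertices of $Y$ would not decrease $\Psi$, contrary to the minimality of $|B|$. So $|Y|\le3$, and
\[
\|Y,A\|\le6a+3<2|A|.
\]
Hence some $x\in A$ has $\|x,Y\|\le1$. If $|Y|=3$, take $C:=Y+x$.

Let $|Y|\le2$. We first find an independent pair $P$ with $Y\subseteq P\subseteq B$ that forms a good triple with some vertex of $A$. If $|Y|=2$, take $P:=Y$.

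If $|Y|\le1$, choose $v\in B$ with a nonneighbor in $A$ and with $Y\subseteq\{v\}$. This is possible when $|Y|=1$ because $2a+1<|A|$. It is possible when $Y=\emptyset$ because no vertex is adjacent to the whole larger side. By \eqref{eq:inner}, $v$ also has a nonneighbor in $B-v$. Take $x,y$ from Proposition~\ref{prop:three} and set $P:=\{v,y\}$. Then $P+x$ is good.

In either case $\|P,B\smallsetminus P\|\le4b<2|B\smallsetminus P|$, so $P$ also forms a good triple with a vertex of $B\smallsetminus P$. Proposition~\ref{prop:four}, applied to $A$ and $B\smallsetminus P$, gives $C$.

\medskip\noindent\emph{Case 2}: $p=2$. Moving two nonadjacent tight vertices from one side would produce a maximizer with both sizes divisible by $4$. So the tight vertices on each side are pairwise adjacent, and $C$ need only contain one tight vertex from each side that has any.

Suppose first that there are tight vertices $x\in A$ and $y\in B$. Exchanging them changes $\Psi$ by at least
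\[
2\bigl((2a-2b-1)+(2b-2a-1)+2\|xy\|\bigr)=4(\|xy\|-1),
\]
so $\|xy\|\le1$. Set $P:=\{x,y\}$. Then $\|P,A-x\|\le4a+1-\|xy\|$ and $|A-x|=4a+1$. So some $u\in A-x$ has $\|u,P\|\le1-\|xy\|$, that is, $P+u$ is good. The same argument applies to $B-y$, and Proposition~\ref{prop:four} gives $C$.

Otherwise we may name the sides so that $B$ has no tight vertex, and either $A$ has a tight vertex or $a\le b$. Choose $v\in A$, tight if possible. In both situations $\|v,B\|\le4b+1<|B|$, so $v$ has a nonneighbor in $B$. By \eqref{eq:inner} it has one in $A-v$ as well. Take $x,y$ from Proposition~\ref{prop:three} and set $P:=\{v,y\}$. Then $P$ is independent and $P+x$ is good. Also
\[
\|P,B-y\|\le(4b+1)+(2b-1)<2|B-y|,
\]
so $P$ forms a good triple with a vertex of $B-y$. Proposition~\ref{prop:four}, applied to $A-v$ and $B-y$, gives $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
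Apply Theorem~\ref{thm:four} to the underlying multigraph. In any tile, let $F$ be the set of directed edges whose reverses are missing. Then $|F|\le2$, and all other pairs are joined in both directions. So it is enough to find a copy of $F$ in an arbitrary tournament on four vertices. This is clear unless $F$ consists of two edges with a common vertex. In that case, note that the tournament contains a transitive triangle, which contains every orientation of a path with two edges.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C} P.~A. Catlin, Graph decompositions satisfying extremal degree constraints, \emph{J. Graph Theory} 2 (1978), 165--170.

\bibitem{CDKWY} Y.~Chang, L.~DeBiasio, H.~A. Kierstead, S.~Wei and J.~Yan, The Hajnal--Szemer\'edi theorem in digraphs revisited, arXiv:2608.12207.

\bibitem{CH} K.~Corr\'adi and A.~Hajnal, On the maximal number of independent circuits in a graph, \emph{Acta Math. Acad. Sci. Hungar.} 14 (1963), 423--439.

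\bibitem{CDKM} A.~Czygrinow, L.~DeBiasio, H.~A. Kierstead and T.~Molla, An extension of the Hajnal--Szemer\'edi theorem to directed graphs, \emph{Combin. Probab. Comput.} 24 (2015), 754--773.

\bibitem{CDMT} A.~Czygrinow, L.~DeBiasio, T.~Molla and A.~Treglown, Tiling directed graphs with tournaments, \emph{Forum Math. Sigma} 6 (2018); arXiv:1603.08198.

\bibitem{CKM} A.~Czygrinow, H.~A. Kierstead and T.~Molla, On directed versions of the Corr\'adi--Hajnal corollary, \emph{European J. Combin.} 42 (2014), 1--14.

\bibitem{E} H.~Enomoto, On the existence of disjoint cycles in a graph, \emph{Combinatorica} 18 (1998), 487--492.

\bibitem{KK} H.~A. Kierstead and A.~V. Kostochka, A short proof of the Hajnal--Szemer\'edi theorem on equitable colouring, \emph{Combin. Probab. Comput.} 17 (2008), 265--270.

\bibitem{LZ} M.~Li and L.-P. Zhang, The triangle case of the Balogh--Kostochka--Treglown conjecture and a directed extension, arXiv:2612.07708.

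\bibitem{MT} T.~Molla and A.~Treglown, Cycle tilings and $H$-factors in directed graphs, arXiv:2602.13737.

\bibitem{T} A.~Treglown, On directed versions of the Hajnal--Szemer\'edi theorem, \emph{Combin. Probab. Comput.} 24 (2015); arXiv:1406.3229.

\bibitem{W1} H.~Wang, On the maximum number of independent cycles in a graph, \emph{Discrete Math.} 205 (1999), 183--190.

\bibitem{W2} H.~Wang, Independent directed triangles in a directed graph, \emph{Graphs Combin.} 16 (2000), 453--462.

\bibitem{S} \emph{A shortcut to the Hajnal--Szemer\'edi theorem}, preprint, arXiv:2612.15724.

\end{thebibliography}
\end{document}
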